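\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label={\upshape\alph*)}}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thmintro}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defnintro}{Definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sh}{\mathsf{S}}
\newcommand{\BC}{\mathrm{BC}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\Form}{\mathrm{Form}}
\newcommand{\Ell}{\mathrm{Ell}}
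\newcommand{\PD}{\mathrm{PD}}
\newcommand{\inc}{\mathrm{inc}}
\newcommand{\hW}{\widehat{W}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\symb}{symb}
\DeclareMathOperator{\Hom}{Hom}

\title{Existence and homotopy classification of\\ local boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D$ be a first-order elliptic differential operator on a compact manifold $M$ with boundary. We study the space of regular boundary conditions that are local in the strict sense, i.e.\ given by a subbundle, after adding copies of a fixed $K$-homologically trivial Dirac operator to $D$. This space is non-empty if and only if $\partial[D]=0$, and its homotopy groups are then the $K$-homology groups of $\partial M$. The associated absolute classes satisfy an Agranovich--Dynin formula and exhaust all lifts of $[D]$. The same holds for self-adjoint boundary conditions. We also solve the stable form of Gelfand's homotopy classification problem for first-order elliptic differential systems with local boundary conditions. In particular, every such system is stably homotopic, through systems of the same kind, to a Dirac-type operator with a chirality condition.
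\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A first-order elliptic operator $D$ on a compact manifold $M$ with boundary $Y$ defines a relative $K$-homology class $[D]$. By work of Baum--Douglas--Taylor \cite{BDT89} and Engel--Lyko \cite{EL26}, a local regular boundary condition lifts $[D]$ to an absolute class. In view of the exact sequence
\begin{equation}\label{eq_les}
K_q(Y)\xrightarrow{\ \inc_*\ }K_q(M)\longrightarrow K_q(M,Y)\xrightarrow{\ \partial\ }K_{q-1}(Y),
\end{equation}
such a boundary condition can exist only if $\partial[D]=0$. This is the $K$-homological form of the obstruction of Atiyah--Bott \cite{AB64a}. Three questions arise:
\begin{itemize}
\item Is $\partial[D]$ the only obstruction?
\item Which lifts of $[D]$ occur, and how does the lift depend on the boundary condition?
\item What is the topology of the space of local regular boundary conditions?
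\end{itemize}
The first is the pointwise version of a conjecture of Baum--Douglas \cite{BD82}. The other two correspond to questions c), d) and f) of \cite[Section~7]{EL26}. Behind all three stands Gelfand's problem \cite{Gel60} of classifying elliptic differential systems and their boundary problems up to homotopy.

The classical approach to such questions is to admit pseudo-differential operators. Symbols are then arbitrary functions of the covector, and topology applies directly. A local boundary condition has no such freedom: at each point of $Y$ it is one subspace, which has to be suitable for all covectors at once. We show that this rigidity disappears after stabilization, and we answer the questions in this stable sense.

\begin{defnintro}
Let $M$ be a compact Riemannian manifold of dimension at least $2$ with smooth boundary $Y$, and let $D\colon\Gamma(E)\to\Gamma(F)$ be a first-order elliptic differential operator between Hermitian bundles. For a smooth subbundle $L\subseteq E|_Y$, let $D_L$ be the operator $D$ on the $H^1$-sections with boundary values in $L$.
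\begin{itemize}
\item In the \emph{even case} $q=0$, the operator $D$ is arbitrary, and $\BC(D)$ is the space of all $L$ satisfying the Shapiro--Lopatinski condition.
\item In the \emph{odd case} $q=1$, the operator $D$ is symmetric, and $\BC(D)$ is the space of those $L$ for which in addition $D_L$ is self-adjoint.
\end{itemize}
We give $\BC(D)$ the $C^\infty$-topology. Each $L\in\BC(D)$ defines a lift $[D_L]\in K_q(M)$ of $[D]$.
\end{defnintro}

We stabilize with a fixed Dirac-type operator $T$ on a trivial bundle, equipped with an MIT bag condition $L_T$ (Section~\ref{sec_T}). Its absolute class is zero. Writing $T^k$ for the direct sum of $k$ copies, we set
\[
\BC^\infty(D)\coloneqq\operatorname*{colim}_{k}\ \BC(D\oplus T^k),
\]
where the maps in the colimit are $L\mapsto L\oplus L_T$. For $L\in\BC^\infty(D)$ we still denote the absolute class by $[D_L]$. The first two theorems hold for both values of $q$.

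\begin{thmintro}\label{thmA}
The space $\BC^\infty(D)$ is non-empty if and only if $\partial[D]=0$. Every preimage of $[D]$ in $K_q(M)$ is of the form $[D_L]$ with $L\in\BC^\infty(D)$.
\end{thmintro}

To two boundary conditions we associate an explicit symbol class $\delta(L_0,L_1)$ on the boundary (Definition~\ref{def_delta}). Poincar\'e duality turns it into a class $\PD\,\delta(L_0,L_1)\in K_q(Y)$.

\begin{thmintro}\label{thmB}
Let $L_0\in\BC^\infty(D)$.
\begin{enumerate}[label={\upshape\roman*)}]
\item The map $\PD\,\delta(L_0,-)$ induces a bijection $\pi_0\BC^\infty(D)\cong K_q(Y)$ and isomorphisms
\[
\pi_l\big(\BC^\infty(D),L_0\big)\cong K_{q+l}(Y)\qquad\text{for all } l\geq1.
\]
\item For every $L_1\in\BC^\infty(D)$ we have $[D_{L_1}]-[D_{L_0}]=\inc_*\PD\,\delta(L_0,L_1)$.
\end{enumerate}
\end{thmintro}

For example, every $K$-homology class of every finite complex is realized by a constant-coefficient Dirac operator on a Euclidean domain, just by choosing a local boundary condition (Example~\ref{ex_all}).

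Next we let the operator vary as well, working in the even case and allowing $Y=\emptyset$. A \emph{problem} is a pair $(D,L)$ with $L\in\BC(D)$. Two problems are \emph{homotopic} if, after identifying their bundles by isomorphisms, they are joined by a path of problems. Let $\Ell(M)$ be the Grothendieck group of homotopy classes. A \emph{Dirac problem} is a Dirac-type operator with a boundary condition given by a chirality operator (Section~\ref{sec_T}). Finally, let $\Z/2$ act by fibrewise multiplication with $-1$ on
\[
\hW\coloneqq\big(T^*M\times\{0\}\big)\cup\big(T^*M|_Y\times\R\big)\subseteq T^*M\times\R .
\]

\begin{thmintro}\label{thmC}
The symbol defines an isomorphism
\[
\symb\colon\Ell(M)\longrightarrow K^0_{\Z/2}(\hW).
\]
Two problems have the same symbol class if and only if they become homotopic after adding copies of $(T,L_T)$. After adding such copies, every problem is homotopic to a Dirac problem.
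\end{thmintro}

Stabilization cannot be omitted from any of the three theorems. In particular, there are symmetric constant-coefficient operators on the ball in $\R^3$ with $[D]=0$ but without any self-adjoint local regular boundary condition, and the number of copies of $T$ needed for them is unbounded (Example~\ref{ex_spin}).

The proofs rest on an $h$-principle (Theorem~\ref{thm_h}). Suppose that a pointwise boundary condition couples $D$ to auxiliary Dirac fields. If one eliminates these fields from the model problem on the half-line, then $D$ is left with an effective boundary condition that depends rationally on the covector. We show that these effective conditions are plentiful enough to follow any homotopy. The idea of trading degree for matrix size is that of the linearization step in the Atiyah--Bott proof of periodicity \cite{AB64b}. Transfer functions and their cascade products come from linear systems theory, see \cite{BGK79}. The additional point here is that the auxiliary variables must themselves obey an elliptic equation, and that the coupling must respect self-adjointness.

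The closest earlier results known to us are the following.
\begin{itemize}
\item For \emph{pseudo-differential} boundary conditions, stable existence and stable homotopy classification go back to \cite{AB64a,BdM71}; see also \cite{SSS99,Sav05}. Gong \cite{Gon93} proved the Baum--Douglas conjecture for such conditions stably in all dimensions, and without stabilization if $\dim M\neq4,5,6,7$. These results do not produce boundary conditions given by subbundles.
\item On \emph{surfaces}, Prokhorova \cite{Pro17,Pro18} parametrized the self-adjoint local conditions, deformed the operators to Dirac operators, and computed the family index. Gro\ss e--Uribe--Van Den Bosch \cite{GUV24} classified self-adjoint local regular conditions for Dirac operators in low dimensions and ranks.
\item The numerical version of Theorem~\ref{thmB}.ii) for $q=0$ is due to Agranovich--Dynin \cite{AD62}, and we deduce our formula from their argument by duality. Ivanov \cite{Iva22} proved a family index theorem for self-adjoint first-order problems, including a formula of Agranovich--Dynin type for a special class of them.
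\item The relation between Clifford modules and $K$-theory is due to Atiyah--Bott--Shapiro \cite{ABS64} and Karoubi \cite{Kar78,Kar02}. Karoubi's Thom isomorphism provides the surjectivity in Theorem~\ref{thmC}.
\end{itemize}

\subsection*{Structure of this article}

Section~\ref{sec_prelim} translates boundary conditions into linear algebra. Section~\ref{sec_transfer} contains the main construction and the $h$-principle. We compute the homotopy groups of $\BC^\infty(D)$ in Section~\ref{sec_space}, and complete the proofs of Theorems~\ref{thmA} and~\ref{thmB} in Section~\ref{sec_khom}. Theorem~\ref{thmC} is proved in Section~\ref{sec_gelfand}. Examples and further questions follow in Sections~\ref{sec_examples} and~\ref{sec_questions}.

\section{Preliminaries on boundary symbols and Clifford modules}\label{sec_prelim}

For a Euclidean vector bundle $U$ we denote the ball and sphere bundles by $BU$ and $SU$. Pullbacks of bundles are usually left out of the notation. $K$-theory is complex and has compact supports. We put $V\coloneqq T^*Y$ and identify it with the orthogonal complement of the inward unit conormal $\nu$.

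\subsection{Boundary conditions as reflections}

Let $\sigma$ be the principal symbol of $D$, normalized so that $-i\partial_a$ has symbol $\xi_a$. For $\xi\in V$ put $A(\xi)\coloneqq i\sigma(\nu)^{-1}\sigma(\xi)$, so that
\begin{equation}\label{eq_sigma}
\sigma(\xi+\tau\nu)=\sigma(\nu)\big(\tau-iA(\xi)\big).
\end{equation}
By ellipticity $A(\xi)$ has no imaginary eigenvalue if $\xi\neq0$. Let $N(\xi)$ be the sum of its generalized eigenspaces for eigenvalues with positive real part. It consists of the initial values of the decaying solutions of $v'=-A(\xi)v$, and $E=N(\xi)\oplus N(-\xi)$. The Shapiro--Lopatinski condition reads
\[
E=L\oplus N(\xi)\qquad\text{for all }\xi\in SV.
\]
If it holds, then $D_L$ is closed, and its adjoint is the formal adjoint of $D$ on the $H^1$-sections with boundary values in $(\sigma(\nu)L)^\perp$; see \cite{BB22} and \cite[Section~20.1]{Hor85}. Thus $D_L$ is local and regular in the sense of \cite{EL26}. For symmetric $D$ it is self-adjoint exactly if $L$ is Lagrangian for the form $\langle\sigma(\nu)\cdot,\cdot\rangle$. The class $[D_L]$ is given by \cite[Theorem~1]{EL26}, applied in the even case to the odd self-adjoint operator with components $D_L$ and $D_L^*$.

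In the odd case we also use the elliptic operator $D^\times\coloneqq D+\partial_\theta$ on $M\times S^1$, with symbol $\sigma+i\lambda$. Denote its spaces of decaying solutions by $N(\xi,\lambda)$, so that $N(\xi,0)=N(\xi)$. A decaying solution satisfies $\sigma(\nu)v'=(\lambda-i\sigma(\xi))v$, and therefore
\begin{equation}\label{eq_green}
\langle\sigma(\nu)v(0),v(0)\rangle=-2\lambda\int_0^\infty|v(t)|^2\,dt .
\end{equation}
The complementary spaces $N(\pm\xi)$ are thus isotropic, hence Lagrangian. For $\lambda\neq0$ the space $N(\xi,\lambda)$ is definite and of half dimension, hence complementary to every Lagrangian subspace. Consequently every $L\in\BC(D)$ satisfies the Shapiro--Lopatinski condition for $D^\times$.

For all fibrewise considerations in the odd case we use the metric $\langle|\sigma(\nu)|\cdot,\cdot\rangle$ on $E|_Y$. The boundary form is then given by the involution $j\coloneqq\sign\sigma(\nu)$, whose eigenbundles we call $E^\pm$. In the even case we put $j\coloneqq0$. This lets us treat both cases together.

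\begin{defn}
We consider Hermitian bundles equipped with an endomorphism $j$, which is zero in the even case and a self-adjoint involution in the odd case. A \emph{morphism} is a linear map commuting with $j$. A \emph{reflection} is a self-adjoint involution anticommuting with $j$.
\end{defn}

In the even case reflections correspond to arbitrary subspaces. In the odd case they correspond to Lagrangian subspaces: they have the form $\left(\begin{smallmatrix}0&g^*\\ g&0\end{smallmatrix}\right)$ with $g\colon E^+\to E^-$ unitary, and their eigenspaces are the graphs of $\pm g$.

Let $u(\xi)$ be the reflection with $(+1)$-eigenspace $N(\xi)$, and let $\chi$ be the reflection with $(-1)$-eigenspace $L$. Then $\chi+u(\xi)$ is twice the difference of the orthogonal projections onto $N(\xi)$ and $L$. Hence
\begin{equation}\label{eq_SL}
L\in\BC(D)\quad\Longleftrightarrow\quad\chi+u(\xi)\text{ is invertible for all }\xi\in SV.
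\end{equation}
In the odd case we denote the unitaries corresponding to $\chi$ and $u(\xi)$ by $g$ and $w(\xi)$.

\begin{lem}\label{lem_segment}
Let $\chi,u$ be reflections with $\chi+u$ invertible, and let $0\le r\le1$. Then $(1-r)\chi+ru$ is invertible, and its sign $\chi_r$ is a reflection for which $\chi_r+\chi$ and $\chi_r+u$ are invertible.
\end{lem}
\begin{proof}
The unitary $\chi u$ does not have the eigenvalue $-1$. So the normal operator $1-r+r\chi u$ has no spectrum in $(-\infty,0]$. Its unitary part is $\chi\chi_r$, which therefore does not have the eigenvalue $-1$. This proves that $\chi_r+\chi$ is invertible, and the other claim follows by symmetry. Since $\sign$ is an odd function, $\chi_r$ anticommutes with $j$.
\end{proof}

The next lemma records the standard fact that Grassmannians and unitary groups represent $K$-theory, in the form in which we need it.

\begin{lem}\label{lem_stable}
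Let $(B,B')$ be a finite CW pair, $E$ a bundle over $B$, and $u$ a reflection of $E|_{B'}$. Let $u_*$ be a reflection of another bundle over $B$, with both eigenbundles of positive rank. Let $\mathcal E$ be the colimit over $k$ of the spaces of reflections over $B$ that extend $u\oplus u_*^{\oplus k}|_{B'}$.
\begin{enumerate}
\item In the even case, $\mathcal E\ne\emptyset$ if the class of the $(+1)$-eigenbundle of $u$ extends to $K^0(B)$. If the base point has $(+1)$-eigenbundle $P_0$, then $P\mapsto[P_0,P,\mathrm{id}]$ induces $\pi_l\mathcal E\cong K^{-l}(B,B')$ for $l\ge0$.
\item In the odd case, let $u$ correspond to the unitary $w$. Then $\mathcal E\neq\emptyset$ if $[E^+,E^-,w]=0$ in $K^0(B,B')$. If the base point corresponds to $\tilde g_0$, then $\tilde g\mapsto\tilde g\tilde g_0^{-1}$ induces $\pi_l\mathcal E\cong K^{-l-1}(B,B')$ for $l\geq0$.
\end{enumerate}
\end{lem}
\begin{proof}
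In a), rank and corank of the subbundles tend to infinity with $k$. For large corank the relevant Stiefel manifolds are highly connected. So an abstract extension of the given bundle over $B'$ can be embedded as a subbundle, uniquely up to homotopy relative to $B'$. For large rank, existence and classification of abstract extensions are governed by $K$-theory. The same applies to $(B,B')\times(D^l,S^{l-1})$.

In b), vanishing of the class means that $w$ extends after adding the identity of a large trivial bundle. For large $k$, the unitary corresponding to $u_*^{\oplus k}$ has a summand isomorphic to this identity. Finally, $\tilde g\mapsto\tilde g\tilde g_0^{-1}$ identifies the extensions with the unitary automorphisms of a bundle of growing rank that equal $1$ over $B'$.
\end{proof}

\subsection{The stabilizing operator}\label{sec_T}

A \emph{Clifford module} for a Euclidean bundle $U$ over a compact space is a Hermitian bundle with a linear map $\gamma$ from $U$ to its self-adjoint endomorphisms such that $\gamma(\xi)^2=|\xi|^2$. A \emph{graded} Clifford module for $U$ is a Clifford module for $U\oplus\R$. Equivalently, it is a linear map $U\to\Hom(\Gamma^0,\Gamma^1)$ that is unitary on $SU$. We call a Clifford module \emph{full} if it has positive rank and there is a self-adjoint involution anticommuting with all its generators.

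\begin{lem}\label{lem_absorb}
If $\Gamma_0$ is full, then every Clifford module $\Gamma$ for the same bundle $U$ is an orthogonal direct summand of $\Gamma_0^k$ for some $k$.
\end{lem}
\begin{proof}
Each fibre of $\Gamma_0$ contains every irreducible module. Indeed, in even rank there is only one, and in odd rank the extra involution exchanges the two eigenspaces of the volume element. Thus finitely many sections spanning the vector bundle of module maps $\Gamma_0\to\Gamma$ give a surjection $\Gamma_0^k\to\Gamma$. Now use polar decomposition.
\end{proof}

We call $(D,L)$ a \emph{Dirac problem} if $\sigma$ is unitary on unit covectors and $\chi$ anticommutes with all $A(\xi)$. In this situation $u=A$ on $SV$ and $(\chi+u)^2=2$, so \eqref{eq_SL} holds.

Fix an isometric bundle embedding $T^*M\subseteq M\times\R^m$ and a non-zero Clifford module $(\Sigma,\gamma)$ for $\R^{m}\oplus\R^3$. Denote its last three generators by $e_1,e_2,e_3$. Let $T$ be the symmetric part of the Dirac-type operator on $M\times\Sigma$ formed with $\gamma$ and the trivial connection. It anticommutes with $e_1,e_2,e_3$. Its boundary data are
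\[
u_T(\xi)=i\gamma(\nu)\gamma(\xi),\qquad \chi_T\coloneqq i\gamma(\nu)e_1,\qquad j=\gamma(\nu),
\]
and $L_T$ is the $(-1)$-eigenbundle of $\chi_T$. This is the stabilizing problem in the odd case. In the even case we grade $\Sigma=\Sigma^0\oplus\Sigma^1$ by $e_2$, and write $T$ for the component from $\Sigma^0$ to $\Sigma^1$, with $u_T$ and $\chi_T$ restricted to $\Sigma^0$. Superscripts as in $u_T^k$ and $\chi_T^k$ denote direct sums.

The operators $u_T$, $\chi_T$ and, in the odd case, $j$ form a Clifford module for $V\oplus\R^{1+q}$. It is full because of $i\gamma(\nu)e_3$. Likewise, $e_3$ shows that $\Sigma$ is full as a graded module for $T^*M$, and as a graded module for $T^*M|_Y\oplus\R$ with $\R$ acting by $e_1$.

The involution $e_3$ commutes with $\chi_T$ and with functions, and it anticommutes with $e_2$ and with the bounded transform $F_T$ of the self-adjoint operator on $M\times\Sigma$. Hence $\cos(s)F_T+\sin(s)e_3$ is an operator homotopy to a degenerate cycle, and $[T_{L_T}]=0$ in both cases.

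\section{Transfer functions and the \texorpdfstring{$h$}{h}-principle}\label{sec_transfer}

In this section $X$ is the product of $Y$ with a finite complex, and $V$ and the boundary data of $T$ are pulled back to $X$. We fix a Hermitian bundle $(E,j)$ over $X$. All data are only assumed to be continuous.

\subsection{Transfer functions}

An \emph{auxiliary bundle} is a Hermitian bundle $(H,j)$ over $X$ with a linear map $c$ from $V$ to its skew-adjoint morphisms such that $c(\xi)^2=-|\xi|^2$. On $H\oplus H$, equipped with $j\oplus(-j)$, we define
\[
u_H(\xi)\coloneqq-\begin{pmatrix}0&c(\xi)\\ c(\xi)^*&0\end{pmatrix},\qquad
\chi_H\coloneqq\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
For $|\xi|=1$ these are anticommuting reflections. So $H\oplus H$ is a Clifford module for $V\oplus\R^{1+q}$. By Lemma~\ref{lem_absorb} it is a direct summand of the boundary data of some $T^k$.

\begin{defn}
Let $U$ be a unitary morphism of $E_x\oplus H_x$ and let $\xi\in SV_x$. Suppose that for every $e\in E_x$ there is exactly one $h\in H_x$ such that the second component of $U(e,h)$ is $c(\xi)h$. Writing
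\[
U(e,h)=\big(\vartheta e,\,c(\xi)h\big)
\]
for this $h$, we say that $U$ \emph{has transfer $\vartheta$ at $\xi$}.
\end{defn}

Since $U$ and $c(\xi)$ are unitary morphisms, so is $\vartheta$. Note that $\vartheta$ can depend on $\xi$ even if $U$ does not.

\begin{lem}\label{lem_transfer}
Suppose that $U$ has transfer $\vartheta$ at $\xi$.
\begin{enumerate}
\item Let $U'$ on $E_x\oplus H'_x$ have transfer $\vartheta'$ at $\xi$, where $H'=0$ is allowed. Extend $U$ and $U'$ by the identity to $E_x\oplus H_x\oplus H_x'$. Then $U'U$ has transfer $\vartheta'\vartheta$ at $\xi$.
\item Let $\chi,u$ be reflections of $E_x$ such that $\vartheta\chi\vartheta^*+u$ is invertible. Then
\[
(U\oplus1)(\chi\oplus\chi_H)(U\oplus1)^*+\big(u\oplus u_H(\xi)\big)
\]
is invertible on $E_x\oplus H_x\oplus H_x$.
\end{enumerate}
\end{lem}
\begin{proof}
Ad a): The condition on the $H$-component of $U'U(e,h,h')$ determines $h$, and then $U$ replaces $e$ by $\vartheta e$. The condition on the $H'$-component now determines $h'$, and the first component becomes $\vartheta'\vartheta e$.

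Ad b): Write $c=c(\xi)$. Let $(e,h_1,h_2)$ lie in the kernel and put $(e',h')\coloneqq U^*(e,h_1)$. The first summand maps our vector to $(U(\chi e',h_2),h')$, and the second maps it to $(ue,-ch_2,-c^*h_1)$. Hence $h_1=ch'$, and
\[
U(e',h')=(e,ch'),\qquad U(\chi e',h_2)=(-ue,ch_2).
\]
By the definition of the transfer, $e=\vartheta e'$ and $-ue=\vartheta\chi e'$. So $(\vartheta\chi\vartheta^*+u)e=0$, which gives $e=e'=0$. Uniqueness in the definition now yields $h'=h_2=0$, and then $h_1=0$.
\end{proof}

We show next that every path of unitary functions starting at $1$ is approximately a path of transfer functions.

\begin{prop}\label{prop_realize}
Let $\theta_s(\xi)$ be unitary morphisms of $E$, depending continuously on $s\in[0,1]$ and $\xi\in SV$, with $\theta_0=1$. For every $\epsilon>0$ there are an auxiliary bundle $H$ and a path $U_s$ of unitary morphisms of $E\oplus H$ over $X$, with $U_0=1$, such that $U_s$ has a transfer $\vartheta_s(\xi)$ at every $\xi\in SV$ and $\|\vartheta_s(\xi)-\theta_s(\xi)\|<\epsilon$.
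\end{prop}
\begin{proof}
\emph{Step 1: Cayley transforms.} Put $\kappa(a)\coloneqq(1+a)(1-a)^{-1}$. Let $K=(K_{ab})$ be a skew-adjoint morphism of $E\oplus H$ such that $c(\xi)-K_{22}$ is invertible. We claim that $\kappa(K)$ has transfer $\kappa(a)$ at $\xi$, where $a$ is the skew-adjoint morphism
\begin{equation}\label{eq_schur}
a=K_{11}+K_{12}\big(c(\xi)-K_{22}\big)^{-1}K_{21}.
\end{equation}
Write $(e,h)=(1-K)(x,y)$ and $K(x,y)=(z_1,z_2)$. Then $\kappa(K)(e,h)=(x+z_1,y+z_2)$. The transfer condition $y+z_2=c(y-z_2)$ is equivalent to $z_2=cy$, because $(1+c)c=c-1$. This says $y=(c-K_{22})^{-1}K_{21}x$. In that case $z_1=ax$, so $e=(1-a)x$ and the first component of the image is $(1+a)x$. As $1-a$ is invertible, the claim follows.

\emph{Step 2: Polynomials.} Let $\Lambda$ be the complexified exterior algebra of $V$. On it we have $c(\xi)=\xi\wedge-\,\xi\lrcorner$, which is skew-adjoint and satisfies $c(\xi)1=\xi$. For $d\ge1$ set
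\[
\cF\coloneqq\bigoplus_{k=1}^dE\otimes\Lambda^{\otimes k}.
\]
Here $j$ acts on $E$, and $c(\xi)$ acts on the last tensor factor of each summand. Define $\iota\colon E\to\cF$ by $e\mapsto e\otimes1$. Define $\sh\colon\cF\to\cF$ by $f\mapsto f\otimes1$ on the summands with $k<d$, and by zero on the last one. For $|\xi|=1$ the operator $R(\xi)\coloneqq c(\xi)-\sh$ is triangular with invertible diagonal, and
\[
R(\xi)^{-1}\iota e=\sum_{k=1}^de\otimes(-\xi)^{\otimes k}.
\]
Hence every morphism-valued polynomial $p(\xi)$ of degree at most $d$ without constant term equals $QR(\xi)^{-1}\iota$ on $SV$, for a morphism $Q\colon\cF\to E$ depending linearly on the coefficients of $p$. Now let $H\coloneqq\cF\oplus\cF$ with $V$ acting by $\left(\begin{smallmatrix}0&c\\ c&0\end{smallmatrix}\right)$, and put
\[
K(Q)\coloneqq\begin{pmatrix}0&Q&-\iota^*\\-Q^*&0&-\sh^*\\ \iota&\sh&0\end{pmatrix}.
\]
The operator to be inverted in \eqref{eq_schur} is $\left(\begin{smallmatrix}0&-R^*\\ R&0\end{smallmatrix}\right)$, and we obtain $a=p-p^*$. The same computation shows that $\kappa(\rho K(0))$ has transfer $1$ for every $\rho\in[0,1]$.

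\emph{Step 3: Approximation.} For large $n$, the path $\theta_s$ is the product of the $n$ paths $\theta_{ks/n}\theta_{(k-1)s/n}^{-1}$, each of which starts at $1$ and stays close to $1$. By Lemma~\ref{lem_transfer}.a) it suffices to treat one factor. So assume $\theta_s=\kappa(a_s)$ with skew-adjoint morphisms $a_s$ and $a_0=0$.

By the Stone--Weierstrass theorem and a partition of unity, we can approximate $a_s/2$ uniformly by morphism-valued polynomials $p_s$ of bounded degree, with coefficients continuous on $X\times[0,1]$. Multiplying the constant term by $|\xi|^2$, we may assume that there is none. Since $a_0=0$, we may also assume that $p_s=0$ for all $s$ in some interval $[0,s_0]$ with $s_0>0$. Let $Q_s$ correspond to $p_s$ and set
\[
U_s\coloneqq\kappa\big(\min(1,s/s_0)\,K(Q_s)\big).
\]
Then $U_0=1$, and $U_s$ has transfer $\kappa(p_s-p_s^*)$ for all $s$. This is as close to $\theta_s$ as we wish.
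\end{proof}

\subsection{Formal boundary conditions}

Let $u$ be any reflection of $E$ over $SV$.

\begin{defn}
A \emph{formal boundary condition} for $u$ is a reflection $\tilde\chi$ of $E$ over $BV$ such that $\tilde\chi+u$ is invertible on $SV$. We denote the space of these by $\Form(u)$. The subspace $\Loc(u)$ consists of those that are constant along the fibres of $BV\to X$.
\end{defn}

\begin{thm}\label{thm_h}
Let $Z\subseteq X$ be closed, and let $\tilde\chi\in\Form(u)$ be fibrewise constant over $Z$. For some $k$ there is a path in $\Form(u\oplus u_T^k)$ from $\tilde\chi\oplus\chi_T^k$ to an element of $\Loc(u\oplus u_T^k)$ that remains fibrewise constant over $Z$.
\end{thm}
\begin{proof}
Let $\chi$ be the restriction of $\tilde\chi$ to the zero section. If two reflections $\chi',\chi''$ are close, then the unitary part of $1+\chi''\chi'$ is a morphism conjugating $\chi'$ to $\chi''$. Subdivide the segment from $0$ to $\xi\in BV$ into a large fixed number of equal parts, and multiply the unitaries obtained from consecutive values of $\tilde\chi$. This gives unitary morphisms $\theta(\xi)$, continuous on $BV$, with
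\[
\tilde\chi(\xi)=\theta(\xi)\chi\theta(\xi)^*,
\]
and $\theta=1$ on the zero section and over $Z$.

Choose $\epsilon>0$ such that every operator within $2\epsilon$ of some $\tilde\chi(\xi)+u(\xi)$, $\xi\in SV$, is invertible. Apply Proposition~\ref{prop_realize} to $\theta_s(\xi)\coloneqq\theta(s\xi)$ to obtain $H$, $U_s$ and $\vartheta_s$. For $\xi\in BV$ define
\[
G_s(\xi)\coloneqq\big(\theta(\xi)\theta(s\xi)^{-1}\oplus1_H\big)U_s,\qquad
\tilde\chi_s(\xi)\coloneqq(G_s(\xi)\oplus1)(\chi\oplus\chi_H)(G_s(\xi)\oplus1)^*.
\]
Then $\tilde\chi_0=\tilde\chi\oplus\chi_H$. If $s=1$, or if $\xi$ lies over $Z$, then $G_s(\xi)=U_s$ is fibrewise constant, and hence so is $\tilde\chi_s$.

It remains to check the condition on $SV$. At $\xi\in SV$ the morphism $G_s(\xi)$ has transfer $\vartheta=\theta(\xi)\theta(s\xi)^{-1}\vartheta_s(\xi)$, which is within $\epsilon$ of $\theta(\xi)$. So $\vartheta\chi\vartheta^*+u(\xi)$ is invertible, and Lemma~\ref{lem_transfer}.b) shows that $\tilde\chi_s\in\Form(u\oplus u_H)$. Finally, add a complement of $(u_H,\chi_H)$ in $(u_T^k,\chi_T^k)$.
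\end{proof}

\section{The space of local boundary conditions}\label{sec_space}

We return to the operator $D$ and its reflection $u$. For $L\in\BC(D)$, let $b_L$ be the restriction of the quotient map $E\to E/L$ to $N(\xi)$ in the even case, and to $N(\xi,\lambda)$ in the odd case. It is an isomorphism over $S(V\oplus\R^q)$.

\begin{defn}\label{def_delta}
The \emph{difference class} of $L_0,L_1\in\BC(D)$ is
\[
\delta(L_0,L_1)\coloneqq\big[E/L_0,\ E/L_1,\ b_{L_1}b_{L_0}^{-1}\big]\in K^0(V\times\R^q).
\]
For a family $L_1\colon(D^l,S^{l-1})\to(\BC(D),L_0)$ the same formula defines a class in $K^0(V\times\R^{q+l})$.
\end{defn}

These classes are homotopy invariant and unchanged by stabilization. Let $\PD\colon K^0(V\times\R^l)\to K_l(Y)$ denote the Poincar\'e duality isomorphism \cite[Section~4]{Kas88}. For $l=0$ it sends the symbol class of an elliptic pseudo-differential operator to the $K$-homology class of that operator.

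\begin{proof}[Proof of Theorem~\ref{thmB}.i)]
Condition \eqref{eq_SL} is open. By smoothing of sections, the inclusion $\BC(D)\subseteq\Loc(u)$ is therefore a weak homotopy equivalence. Theorem~\ref{thm_h}, applied to $(X,Z)=Y\times(D^l,S^{l-1})$ for all $l\geq0$, now shows that
\begin{equation}\label{eq_weq}
\BC^\infty(D)\longrightarrow\operatorname*{colim}_k\ \Form(u\oplus u_T^k)
\end{equation}
is a weak homotopy equivalence.

Restriction to $SV$ is a fibration from $\Form(u)$ to the space of reflections $\chi'$ over $SV$ with $\chi'+u$ invertible. By Lemma~\ref{lem_segment} the latter space contracts to $u$. Hence $\Form(u)$ is equivalent to the space of extensions of $u$ over $BV$. Under this equivalence $\chi\in\Loc(u)$ corresponds to
\begin{equation}\label{eq_hat}
\hat\chi(r\xi)\coloneqq\sign\big((1-r)\chi+ru(\xi)\big),\qquad\xi\in SV,\ 0\le r\le1,
\end{equation}
since $s\mapsto\hat\chi(s\,\cdot)$ is a path in $\Form(u)$ from $\chi$ to $\hat\chi$. Lemma~\ref{lem_stable}, with $u_*=\hat\chi_T$, gives
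\[
\pi_l\big(\BC^\infty(D),L_0\big)\cong K^{-q-l}(BV,SV).
\]
We have to identify this map with $\delta(L_0,-)$. The following identifications apply verbatim to families.

In the even case let $P_L$ be the $(+1)$-eigenbundle of $\hat\chi$. As $\hat\chi+\chi$ is invertible, the quotient map $P_L\to E/L$ is an isomorphism over $BV$, and it extends $b_L$. Hence
\begin{equation}\label{eq_deltaP}
[P_{L_0},P_{L_1},\mathrm{id}]=\delta(L_0,L_1).
\end{equation}

In the odd case $L$ is the graph of $-g$, and we identify $E/L$ with $E^-$ by $(x,y)\mapsto gx+y$. By \eqref{eq_green}, the space $N(\xi,\lambda)$ is the graph of a contraction $w_-\colon E^+\to E^-$ if $\lambda\le0$, and of a contraction $w_+\colon E^-\to E^+$ if $\lambda\geq0$. The contractions are strict for $\lambda\neq0$. So $b_L$ is given by $g+w_-$ and $gw_++1$ on the two hemispheres. Parametrize each hemisphere by $r\xi\in BV$, and deform $w_-$ linearly to $rw(\xi)$ and $w_+$ to $rw(\xi)^{-1}$. This fixes the equator and preserves invertibility. It deforms $b_{L_1}b_{L_0}^{-1}$ to
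\[
(g_1+rw)(g_0+rw)^{-1}\quad(\lambda\leq0),\qquad (rg_1+w)(rg_0+w)^{-1}\quad(\lambda\geq0).
\]
Along a meridian from the lower to the upper pole this is a reparametrization of
\[
\big((1-s)g_1+sw\big)\big((1-s)g_0+sw\big)^{-1},\qquad0\le s\le1 .
\]
By \eqref{eq_hat}, this automorphism represents the class of Lemma~\ref{lem_stable}.b) in $K^{-1}(BV,SV)=K^{-1}(S(V\oplus\R),\text{upper pole})$. The coboundary isomorphism from this group to $K^0(V\times\R)$ thus sends that class to $\delta(L_0,L_1)$, up to a universal sign.
\end{proof}

\section{\texorpdfstring{$K$}{K}-homology classes of local boundary conditions}\label{sec_khom}

The odd case will be reduced to the even one by taking the product with the circle. The usual formula for the exterior product of unbounded cycles \cite[Section~10.8]{HR00} gives
\begin{equation}\label{eq_product}
[D^\times]=[D]\times[S^1],\qquad[D^\times_L]=[D_L]\times[S^1]
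\end{equation}
for a suitable orientation of $S^1$. For the second equation, note that the product operator is essentially self-adjoint on the algebraic tensor product of the domains. It is contained in the self-adjoint operator formed from $D_L^\times$, so its closure equals that operator. The product with $[S^1]$ is injective. Poincar\'e duality is multiplicative, and we fix its sign in degree one so that $\PD(x)\times[S^1]=\PD(\mathrm{pr}^*x)$, where $\mathrm{pr}\colon T^*(Y\times S^1)\to V\times\R$ is the projection.

\subsection{The Agranovich--Dynin formula}

We use Spanier--Whitehead duality in the following form \cite{Kas75,KS19}: there are a finite complex $Z$ and a class in $K^0(M\times Z)$ such that the slant product with this class is an injective map $K_0(M)\to K^0(Z)$. Thus a class in $K_0(M)$ is determined by its slant products with vector bundles over $M\times Z$.

\begin{proof}[Proof of Theorem~\ref{thmB}.ii)]
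We may assume $L_0,L_1\in\BC(D)$. In the odd case, the difference class formed with $D^\times$ is $\mathrm{pr}^*\delta(L_0,L_1)$. By \eqref{eq_product} it therefore suffices to treat the even case.

Let $B_a\colon E|_Y\to E/L_a$ be the quotient maps, $a=0,1$. Let $P$ be a pseudo-differential operator of order zero on $Y$ with principal symbol $b_{L_1}b_{L_0}^{-1}$, so that $[P]=\PD\,\delta(L_0,L_1)$. Represent a vector bundle over $M\times Z$ by a continuous family $p=(p_z)_{z\in Z}$ of projections in $M_r(C^\infty(M))$.

The slant product of $[p]$ with $\inc_*[P]$ is the family index $\ind(pPp)\in K^0(Z)$. Its slant product with $[D_{L_a}]$ is $\ind(pD_{L_a}p)$. Indeed, $p$ preserves the domain and has bounded commutator with $D_{L_a}$. So $D_{L_a}\otimes1_r$ differs from its diagonal part with respect to $p$ by a norm-continuous family of bounded operators, and the bounded transforms differ by a norm-continuous family of compact operators.

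For a pseudo-differential operator $B$ of order zero from $E|_Y$ to a bundle $G$ over $Y$, consider the family
\[
\cA(B)\colon pH^1(M;E^r)\longrightarrow pL^2(M;F^r)\oplus pH^{1/2}(Y;G^r),\qquad v\longmapsto\big(pDv,\ pB(v|_Y)\big).
\]
It is Fredholm if the symbol of $B$ maps $N(\xi)$ isomorphically onto $G$ \cite[Section~20.1]{Hor85}. The second component of $\cA(B_a)$ is surjective with kernel $p\dom(D_{L_a})^r$, so $\ind\cA(B_a)=\ind(pD_{L_a}p)$. The symbols of $B_1$ and $PB_0$ agree on $N(\xi)$. Hence the segment between them is a Fredholm homotopy from $\cA(B_1)$ to $\cA(PB_0)=(1\oplus pPp)\cA(B_0)$. We conclude that
\[
\ind(pD_{L_1}p)=\ind(pD_{L_0}p)+\ind(pPp),
\]
and the formula follows by duality.
\end{proof}

\subsection{Existence and realization}

In the even case, the boundary formula of Baum--Douglas--Taylor \cite[Section~4]{BDT89} (see also \cite[Theorem~1.5]{Fri25}) says that $\partial[D]$ is the push-forward of $[N]\cap[SV]\in K_1(SV)$ to $Y$. By Poincar\'e--Lefschetz duality for $BV$ it follows that
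\begin{equation}\label{eq_BDT}
\partial[D]=0\quad\Longleftrightarrow\quad[N]\in K^0(SV)\text{ is pulled back from }Y;
\end{equation}
compare \cite[Lemma~1]{Gon93}.

\begin{proof}[Proof of Theorem~\ref{thmA}]
If $\BC^\infty(D)$ is non-empty, then $[D]=[D\oplus T^k]$ lifts to $K_q(M)$, so $\partial[D]=0$. Conversely, assume $\partial[D]=0$. By Theorem~\ref{thm_h} and smoothing, it suffices to extend some $u\oplus u_T^k$ over $BV$. In the even case this is possible by \eqref{eq_BDT} and Lemma~\ref{lem_stable}.a).

In the odd case we have $\partial[D^\times]=\pm\partial[D]\times[S^1]=0$. Apply \eqref{eq_BDT} to $D^\times$ and restrict to a point of $S^1$. This shows that the class of the bundle $N(\xi,\lambda)$ over $S(V\oplus\R)$ is pulled back from $Y$. As seen in Section~\ref{sec_space}, this bundle is obtained by clutching $E^+$ and $E^-$ along $w$. Its component in the second summand of $K^0(S(V\oplus\R))=K^0(Y)\oplus K^0(BV,SV)$ is therefore $\pm[E^+,E^-,w]$. So this class vanishes, and Lemma~\ref{lem_stable}.b) applies.

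Finally, let $x\in K_q(M)$ be a preimage of $[D]$. Then $\partial[D]=0$, and we can pick $L_0\in\BC^\infty(D)$. By \eqref{eq_les} we have $x-[D_{L_0}]=\inc_*y$ for some $y\in K_q(Y)$. Theorem~\ref{thmB} provides $L$ with $\PD\,\delta(L_0,L)=y$, and then $[D_L]=x$.
\end{proof}

\section{Homotopy classification of first-order problems}\label{sec_gelfand}

In this section we work in the even case. We write $W\coloneqq T^*M$, $G\coloneqq\Z/2$ and $I\coloneqq[0,1]$, and $\varepsilon$ is the sign representation of $G$. Lower-order terms form a convex set, and ellipticity and \eqref{eq_SL} are open conditions. Hence, to construct a homotopy between two problems, it suffices to construct a path of continuous linear elliptic symbols with continuous boundary conditions.

\subsection{The symbol of a problem}

Let $B\hW$ and $S\hW$ be the intersections of $\hW$ with the ball and the sphere bundle of $W\oplus\R$. An \emph{odd symbol} on $S\hW$ or on $SW$ is an isomorphism $\varphi\colon E\to F$ over that space with $\varphi(-z)=-\varphi(z)$, where $E,F$ are bundles over $M$. An odd symbol on $S\hW$ defines a class $[E,\varepsilon F,\varphi]\in K_G^0(B\hW,S\hW)=K^0_G(\hW)$.

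We identify the upper hemisphere of $S(W|_Y\oplus\R)$ with $BW|_Y$ by dropping the last coordinate. An odd symbol on $S\hW$ is then the same as an odd symbol on $SW$ together with an arbitrary invertible extension over $BW|_Y$.

Let $(D,L)$ be a problem. For an endomorphism $a$ of $E$ over $BV$ that equals $A$ on $SV$, we extend \eqref{eq_sigma} over $BW|_Y$ by
\begin{equation}\label{eq_ext}
\xi+\tau\nu\longmapsto\sigma(\nu)\big(\tau-i\rho\,a(\xi/\rho)\big),\qquad\rho=\sqrt{1-\tau^2}.
\end{equation}
This is invertible if $a$ has no imaginary eigenvalues. We choose $a=a_L$, where for $\xi\in SV$
\[
a_L(r\xi)\coloneqq\begin{cases}\hat\chi(2r\xi)&\text{if }r\le\frac12,\\ (2-2r)u(\xi)+(2r-1)A(\xi)&\text{if }r\ge\frac12.\end{cases}
\]
The second expression preserves $N(\xi)$. Its eigenvalues have positive real part on $N(\xi)$ and negative real part on $E/N(\xi)$. So $a_L$ has no imaginary eigenvalues, and its positive spectral bundle is $P_L$ up to radial reparametrization. We obtain an odd symbol $\varphi_{D,L}$ on $S\hW$, which is an equivariant version of the construction in \cite{AB64a}. Its class $\symb(D,L)$ is additive and homotopy invariant.

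For a Dirac problem, $a_L$ is linearly homotopic to $A(\xi)+\sqrt{1-|\xi|^2}\,\chi$. Hence $\varphi_{D,L}$ is homotopic to the symbol $(\eta,t)\mapsto\sigma(\eta)-it\sigma(\nu)\chi$, which is linear and unitary on the sphere. Conversely, suppose that a graded Clifford module $\sigma$ for $W$ is extended over $Y$ by an additional generator $\sigma(e)$. Then $\chi\coloneqq i\sigma(\nu)^{-1}\sigma(e)$ defines a Dirac problem.

Since $G$ exchanges the two halves of $\hW\setminus W$, Bott periodicity gives $K_G^0(\hW\setminus W)=K^0(W|_Y\times(0,\infty))\cong K^0(V)$. Thus there is an exact sequence
\begin{equation}\label{eq_seq}
K_G^{-1}(W)\longrightarrow K^0(V)\xrightarrow{\ \mu\ }K^0_G(\hW)\longrightarrow K_G^0(W)\longrightarrow K^0(W|_Y).
\end{equation}

\begin{lem}\label{lem_bott}
\mbox{}
\begin{enumerate}
\item For $L_0,L_1\in\BC(D)$ we have $\symb(D,L_1)-\symb(D,L_0)=\pm\mu(\delta(L_0,L_1))$, with a universal sign.
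\item Let $\varphi_s$ be a path of odd symbols from $\varphi_{D_0,L_0}$ to $\varphi_{D_1,L_1}$ whose restrictions $\sigma_s$ to $SW$ are linear. Then the two problems become homotopic after adding copies of $(T,L_T)$.
\end{enumerate}
\end{lem}
\begin{proof}
We recall a form of Bott periodicity. Let $(B,B')$ be a compact pair, and let $a$ be an endomorphism of a bundle over $B$ that has no imaginary eigenvalues over $B'$. Then the class of $\tau-ia$ in $K^0((B\setminus B')\times\R)\cong K^1(B,B')$ is, up to sign, the coboundary of the positive spectral bundle of $a|_{B'}$. Indeed, after a deformation $a$ is a self-adjoint contraction that is an involution over $B'$. Functional calculus then reduces the claim to the identity function on $([-1,1],\{\pm1\})$, for which both sides are generators.

Let $\sigma_s$ be a path of linear elliptic symbols with boundary conditions $L_0,L_1$ at its ends. Take
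\[
B=BV\times I,\qquad B'=(SV\times I)\cup(BV\times\partial I).
\]
Let $a$ equal $A_s$ on $SV\times\{s\}$ and $a_{L_0},a_{L_1}$ at the ends, and extend it arbitrarily over $B$. Let $\hat N$ be its positive spectral bundle over $B'$. Formula \eqref{eq_ext} defines a bundle map over $BW|_Y\times I$ that is invertible on the fibrewise boundary, and hence a relative class $\omega$. After rescaling $\xi$ and $\tau$ by $\rho^{-1}$, the previous paragraph identifies $\omega$ with the coboundary of $\pm[\hat N]$.

Ad a): Take $\sigma_s$ constant. Then the coboundary of $[\hat N]$ is the suspension of $\pm[P_{L_0},P_{L_1},\mathrm{id}]$, that is, of $\pm\delta(L_0,L_1)$ by \eqref{eq_deltaP}. On the other hand, $\omega$ is the suspension of the class of $\varphi_{D,L_1}\varphi_{D,L_0}^{-1}$ in $K^{-1}(BW|_Y,SW|_Y)\cong K^0_G(\hW\setminus W)$. Difference elements are additive under composition, so this class maps to $\pm(\symb(D,L_1)-\symb(D,L_0))$.

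Ad b): The path $\varphi_s$ is an invertible extension over $BW|_Y\times I$, so $\omega=0$. Hence $[\hat N]$ extends to $K^0(B)$. After stabilization, Lemma~\ref{lem_stable}.a) gives a formal boundary condition for the family $\sigma_s$ over $X=Y\times I$ that equals $\hat\chi_0$ and $\hat\chi_1$ at the ends. Concatenating with the paths described after \eqref{eq_hat}, we make it equal to $\chi_0$ and $\chi_1$ there. Apply Theorem~\ref{thm_h} with $Z=Y\times\partial I$. We get a path of local boundary conditions for the stabilized symbols. Its end points are joined to the stabilizations of $L_0$ and $L_1$ through local boundary conditions, which proves the claim.
\end{proof}

\subsection{Linearization in the interior}

A variant of Step~2 in the proof of Proposition~\ref{prop_realize} makes odd symbols linear.

\begin{prop}\label{prop_linear}
Let $\sigma_s\colon E\to F$ be a path of odd symbols on $SW$ with $\sigma_0$ and $\sigma_1$ linear. For some $k$, the path $\sigma_s\oplus\sigma_T^k$ is homotopic, through paths of odd symbols with fixed end points, to a path of linear elliptic symbols.
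\end{prop}
\begin{proof}
We may assume that $\sigma_s$ is constant near $s=0$ and $s=1$. Choose a path $\ell_s$ of linear maps $W\to\Hom(E,F)$, not necessarily elliptic, that equals $\sigma_s$ near the ends. Let $\Lambda$ now be the complexified exterior algebra of $W$, and set
\[
\cF\coloneqq\bigoplus_{k=1}^dE\otimes\Lambda^{\otimes2k},\qquad\iota(\eta)e\coloneqq e\otimes\eta\otimes1,\qquad\sh(\eta)f\coloneqq f\otimes\eta\otimes1 ,
\]
with $\sh(\eta)=0$ on the last summand. As before, $c(\eta)$ acts on the last tensor factor. All three maps are linear in $\eta$, and for $|\eta|=1$ we have
\[
\big(c(\eta)-\sh(\eta)\big)^{-1}\iota(\eta)e=\sum_{k=1}^d(-1)^ke\otimes\eta^{\otimes2k}.
\]
On $SW$ the linear term of an odd polynomial can be multiplied by $|\eta|^2$. Hence every odd polynomial of degree at most $2d+1$ with values in $\Hom(E,F)$ has the form $Q(c-\sh)^{-1}\iota$ on $SW$, with $Q(\eta)\colon\cF\to F$ linear in $\eta$.

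Approximate the odd function $\sigma_s-\ell_s$ by a path of such polynomials $p_s=Q_s(c-\sh)^{-1}\iota$, with $Q_s=0$ near the ends. We do this so closely that the segment from $\sigma_s$ to $\ell_s+p_s$ consists of invertible maps. Choose a continuous function $\beta\colon I\to I$ that vanishes at the ends and equals $1$ wherever $Q_s\neq0$. On $SW$ we then have
\[
\Psi_s\coloneqq\begin{pmatrix}\ell_s&-Q_s\\ \beta\iota&c-\beta\sh\end{pmatrix}
=\begin{pmatrix}1&-Q_s(c-\beta\sh)^{-1}\\0&1\end{pmatrix}
\begin{pmatrix}\ell_s+p_s&0\\ \beta\iota&c-\beta\sh\end{pmatrix}.
\]
So $\Psi_s$ is linear and elliptic. Scale the off-diagonal entry of the first factor to zero, then scale $\beta$ to zero, and then move $\ell_s+p_s$ linearly to $\sigma_s$. This deforms $\Psi_s$ to $\sigma_s\oplus c$ through odd symbols, and nothing changes at the ends. Finally, $c\colon W\to\Hom(\cF,\cF)$ is a graded Clifford module. By Lemma~\ref{lem_absorb} it has a complement in some $\sigma_T^k$, which we add.
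\end{proof}

\subsection{Proof of the classification theorem}

We need Karoubi's Thom isomorphism in the following form.

\begin{thm}[Karoubi]\label{thm_karoubi}
Let $U$ be a Euclidean vector bundle over a compact space.
\begin{enumerate}
\item Every element of $K^0(BU,SU)$ has the form $[P_0,P_1,\mathrm{id}]$, where $P_a$ is the $(+1)$-eigenbundle of $\gamma(\xi)+\sqrt{1-|\xi|^2}\,\chi_a$, for a Clifford module $\gamma$ with two gradings $\chi_0,\chi_1$.
\item The map $\Gamma\mapsto[\Gamma^0,\varepsilon\Gamma^1,\gamma]$ is an isomorphism from the Grothendieck group of graded Clifford modules for $U$ onto $K_G^0(U)$.
\end{enumerate}
\end{thm}

These are the cases of the trivial group and of $G$ in \cite[Theorem~1.3]{Kar02}; for the explicit map in a) see \cite[Chapter~IV]{Kar78}. For b), note that a $G$-equivariant Clifford module is a graded one, and that the product of this grading with a second, invariant grading is central. Thus Karoubi's restriction functor is the direct sum functor on pairs of graded modules, as observed in the proof of \cite[Theorem~3.2]{Kar02}. Its group is the Grothendieck group of graded modules, a module with grading $\chi$ corresponding to the pair $(\chi,-\chi)$. The formula in a) then becomes the one in b).

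\begin{proof}[Proof of Theorem~\ref{thmC}]
\emph{Injectivity.} Let $\varphi_a\colon E_a\to F_a$, $a=0,1$, be the odd symbols of two problems with the same class. Write $\varphi_T$ for the odd symbol of $(T,L_T)$. We first show that $\varphi_0\oplus\varphi_T^{2k}$ and $\varphi_1\oplus\varphi_T^{2k}$ are homotopic as odd symbols for some $k$, up to isomorphisms of bundles over $M$.

By the description of relative $K$-theory by triples \cite[Section~2]{AS68}, the triples $(E_a,\varepsilon F_a,\varphi_a)$ become homotopic after adding triples $(\Theta_a,\Theta_a,\mathrm{id})$. The space $B\hW$ retracts equivariantly to $M$, where $G$ acts trivially. So we may assume that the $\Theta_a$, and all isomorphisms of bundles over $B\hW$ that occur, are pulled back from $M$. We have
\[
E_0\oplus\Theta_0\cong E_1\oplus\Theta_1,\qquad\varepsilon F_0\oplus\Theta_0\cong\varepsilon F_1\oplus\Theta_1 .
\]
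Comparing the $\varepsilon$-isotypic parts in the first isomorphism and the invariant parts in the second gives $\Theta_0\cong\Theta_1$. After adding a complement we may assume $\Theta_a=C\oplus\varepsilon C'$, with the trivial bundles $C=(\Sigma^0)^k$ and $C'=(\Sigma^1)^k$. We thus have a path of equivariant isomorphisms
\[
\psi_s\colon E_0\oplus C\oplus\varepsilon C'\longrightarrow\varepsilon F_0\oplus C\oplus\varepsilon C'
\]
over $S\hW$. It starts at $\varphi_0\oplus1\oplus1$ and ends at $\beta(\varphi_1\oplus1\oplus1)\alpha$, where $\alpha,\beta$ are equivariant isomorphisms over $M$. Then
\[
(1\oplus\varphi_T^k\oplus1)\,\psi_s\,(1\oplus1\oplus\varphi_T^k)\colon E_0\oplus C\oplus C\longrightarrow\varepsilon(F_0\oplus C'\oplus C')
\]
is a path of odd symbols starting at $\varphi_0\oplus\varphi_T^{2k}$. Split $\alpha=\alpha_+\oplus\alpha_-$ and $\beta=\beta_+\oplus\beta_-$ into isotypic parts. Up to the isomorphisms $\alpha_+$ and $\beta_-$, the path ends at $\varphi_1\oplus\varphi_T^k\beta_+\oplus\alpha_-\varphi_T^k$. This is isomorphic to $\varphi_1\oplus\varphi_T^{2k}$, as claimed.

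Apply Proposition~\ref{prop_linear} to the restriction of this path to $SW$. Odd symbols are sections of a fibre bundle over $S\hW/G$, so the resulting deformation extends to $S\hW$ with fixed end points. We obtain a path as in Lemma~\ref{lem_bott}.b). Hence the two problems become homotopic after adding copies of $(T,L_T)$.

\emph{Surjectivity.} Let $z\in K^0_G(\hW)$. By Theorem~\ref{thm_karoubi}.b) and Lemma~\ref{lem_absorb}, for large $k$ the restrictions of $z+k\symb(T,L_T)$ to $W$ and to $W|_Y\oplus\R$ are represented by graded Clifford modules $\Gamma$ and $\Gamma'$, which we may take to be smooth. As modules for $W|_Y$ they have the same class, so they are stably isomorphic by Theorem~\ref{thm_karoubi}.b). After increasing $k$ they are isomorphic. Thus $\Gamma$ has an additional generator over $Y$, and it defines a Dirac problem $(D,L)$. By \eqref{eq_seq},
\[
z+k\symb(T,L_T)-\symb(D,L)=\mu(y)\qquad\text{for some }y\in K^0(V).
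\]
Represent $\pm y$, with the sign of Lemma~\ref{lem_bott}.a), by $(\gamma,\chi_0,\chi_1)$ as in Theorem~\ref{thm_karoubi}.a). By Lemma~\ref{lem_absorb}, $(\gamma,\chi_0)$ is a summand of some $(u_T^l,\chi_T^l)$. Replacing $\chi_0$ by $\chi_1$ on this summand gives a Dirac problem $(T^l,L')$, and $\delta(L_T^l,L')=\pm y$ by \eqref{eq_deltaP}. Lemma~\ref{lem_bott}.a) now yields
\[
z+(k+l)\symb(T,L_T)=\symb\big(D\oplus T^l,\,L\oplus L'\big).
\]
So $\symb$ is surjective. The problem on the right is a Dirac problem. Taking for $z$ the symbol class of a given problem and applying the first part of the proof, we obtain the last assertion of the theorem.
\end{proof}

\section{Examples}\label{sec_examples}

\begin{ex}[All classes occur]\label{ex_all}
Since $[T]=0$, Theorem~\ref{thmA} shows that every class in $\inc_*K_q(Y)$ comes from a local boundary condition for some $T^k$. Given a finite complex, take a regular neighbourhood $M'$ of it in some $\R^{n-1}$, and let $M\subset\R^n$ be $M'\times I$ with rounded corners. Then $\inc_*$ is onto, and $T$ can be taken to have constant coefficients. So every $K$-homology class of the complex is represented by a flat Dirac operator with a local regular boundary condition.

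If $M$ is a spin$^c$ manifold and $q\equiv\dim M \bmod 2$, then every class in $K_q(M,Y)$ is a difference of classes of twisted Dirac operators. Hence every class in $K_q(M)$ is of the form $[D_L]$ with $D$ of Dirac type.
\end{ex}

\begin{ex}[Absolute and relative boundary conditions]
For a Dirac problem in the even case, $N(\xi)$ is the graph of $A(\xi)\colon L^\perp\to L$. So $\delta(L,L^\perp)$ is the symbol class of the tangential operator. For the Euler characteristic operator $d+d^*$, Theorem~\ref{thmB}.ii) therefore gives
\[
[(d+d^*)_{\mathrm{abs}}]-[(d+d^*)_{\mathrm{rel}}]=\inc_*[(d+d^*)_Y]\in K_0(M).
\]
\end{ex}

\begin{ex}[Closed manifolds and balls]
If $M$ is closed, then $\Ell(M)$ is the Grothendieck group of graded Clifford modules for $T^*M$. If $M$ is the ball in $\R^n$, then $K_G^{-1}(W)=0$, and $K^0_G(W)$ is $\Z^2$ for even $n$ and $\Z$ for odd $n$ \cite[Theorem~1.8]{Kar02}. The last map in \eqref{eq_seq} has kernel $\Z$ in both cases. Hence $\Ell(M)\cong\Z\oplus K_0(S^{n-1})$, which is $\Z^2$ for even $n$ and $\Z^3$ for odd $n$.
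\end{ex}

The remaining examples show that stabilization is necessary. Let $J_1,J_2,J_3$ be the spin matrices of the irreducible representation of $SU(2)$ of dimension $2r$. For a unit vector $\xi$, the eigenvalues of $J\cdot\xi$ are $\pm\frac12,\dots,\pm(r-\frac12)$, so $J\cdot\xi$ is an elliptic symbol.

\begin{ex}[Existence fails without stabilization]\label{ex_spin}
On the unit ball in $\R^3$ consider, in the odd case, the constant-coefficient operator $D$ with symbol
\[
(J_1\xi_1+J_2\xi_2+J_3\xi_3)\oplus\big(J_1\xi_1-\tfrac1{10}J_2\xi_2+J_3\xi_3\big).
\]
The matrix $\mathrm{diag}(1,-\frac1{10},1)$ is connected to $-1$ in $GL_3(\R)$. So the second summand is homotopic to the negative of the first, and $[D]=0$. We claim that
\begin{equation}\label{eq_bound}
\BC(D\oplus T^k)\neq\emptyset\quad\Longrightarrow\quad r^2<8r+2k\dim\Sigma .
\end{equation}
In particular $\BC(D)$ is empty for $r\geq8$, and the required $k$ grows at least quadratically in $r$.

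We work at the boundary point with $\nu=(0,0,1)$ and put $\xi=(\cos\alpha,\sin\alpha,0)$. For the first summand, $e^{-i\alpha J_3}$ preserves $E^\pm$ and maps the space $N$ at angle $0$ to the one at angle $\alpha$. The positive eigenvalues of $J_3$ add up to $r^2/2$. Hence the determinant of $w$ for this summand is a constant multiple of $e^{ir^2\alpha}$. For the second summand $\alpha$ has to be replaced by $-\phi(\alpha)$, where $\phi(\alpha)=\arctan(\frac1{10}\tan\alpha)$ for $|\alpha|<\frac\pi2$. For $T$ the determinant is constant, because $\chi_T$ and $u_T$ anticommute and so $g_T^{-1}w_T$ has eigenvalues $\pm i$. Thus for $D\oplus T^k$ we have
\[
\det w=\mathrm{const}\cdot e^{ir^2(\alpha-\phi(\alpha))}.
\]
Since $\phi(\pi/3)<\pi/12$, the argument of $\det w$ increases by more than $r^2\pi/2$ between $\alpha=-\pi/3$ and $\alpha=\pi/3$.

Now suppose that $g$ defines a boundary condition. By \eqref{eq_SL}, none of the $2r+\frac k2\dim\Sigma$ eigenvalues of $g^{-1}w$ ever equals $-1$. So the argument of the determinant changes by less than $2\pi(2r+\frac k2\dim\Sigma)$. This proves \eqref{eq_bound}.
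\end{ex}

\begin{ex}[The classification fails without stabilization]
On an oriented surface, in the odd case, $\BC(D)$ is the space of self-adjoint automorphisms of a vector bundle over $Y$ \cite[Proposition~4.3]{Pro17}. It has finitely many components, whereas $K_1(Y)$ is infinite for $Y\neq\emptyset$.

For Theorem~\ref{thmC}, take $r=2$ and the symbol $\tau-iJ\cdot\xi$ on the flat $4$-torus. At any point, the bundle $N$ over the sphere $|\xi|=1$ has Chern number $\pm(1+3)=\pm4$. This number is invariant under homotopies of linear elliptic symbols. For a Dirac-type symbol of rank $4$ it is $0$ or $\pm2$. So this operator is not homotopic to one of Dirac type.
\end{ex}

\section{Further questions}\label{sec_questions}

\begin{enumerate}
\item How many copies of $T$ are needed in Theorem~\ref{thmA}? Our proof gives no useful upper bound. We also do not know an analogue of Example~\ref{ex_spin} in the even case, and our results do not decide the unstabilized Baum--Douglas conjecture in the dimensions $4,\dots,7$ left open in \cite{Gon93}.
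\item In \cite[Section~7]{EL26} the space of boundary conditions consists of all local, regular, self-adjoint extensions and carries the Riesz metric. We have worked with smooth subbundles. Do the two spaces have the same weak homotopy type?
\item The constructions of Section~\ref{sec_transfer} make sense over the real numbers and in the presence of a compact symmetry group. Do Theorems~\ref{thmA} and~\ref{thmB} hold in real and in equivariant $K$-homology?
\item What replaces $K^0_{\Z/2}(\hW)$ for differential operators of higher order with differential boundary conditions?
\end{enumerate}

\end{document}
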